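\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}
\def\WW{\mathcal{W}}
\def\TT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\MM{\mathscr{M}}
\def\CC{\mathscr{C}}
\def\FF{\mathfrak{F}}
\def\fA{\mathfrak{A}}
\def\sC{\mathsf{C}}
\def\tM{\widetilde{M}}
\def\pp{\operatorname{pp}}
\def\WF{\operatorname{WF}}
\def\supp{\operatorname{supp}}
\def\Re{\operatorname{Re}}
\def\ret{\mathrm{ret}}
\def\adv{\mathrm{adv}}
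\def\loc{\mathrm{loc}}
\def\id{\mathrm{id}}
\def\pt{\mathrm{pt}}
\def\dd{\mathrm{d}}
\def\sk{\vspace{2mm}}

\title{Interacting super-quantum field theories on supergravity backgrounds and the non-renormalization of the superpotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the interacting Wess-Zumino model in $4\vert 4$ dimensions, to all orders of perturbation theory, on every globally hyperbolic background of old minimal supergravity. The superpotential is an arbitrary polynomial. The background may carry a gravitino, and it need not solve any field equation or admit any symmetry. The renormalized time-ordered products are causal, unitary and covariant under all supergeometric embeddings, including those with odd parameters. The interacting observables therefore form an enriched functor in the sense of Hack, Hanisch and Schenkel. We then prove the non-renormalization theorem in this setting: All counterterms, and all changes of the Lagrangian under the renormalization group, are full superspace integrals of polynomials in the fields, the couplings and the curvature, and these polynomials are the same on all backgrounds. The proof rests on a supercovariant analytic regularization that works directly in Lorentz signature and for smooth geometries. As examples we discuss the cubic model, chiral operators and backgrounds with rigid supersymmetry.
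\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Much of the interest in supersymmetric quantum field theories comes from their non-renormalization theorems. The prototype concerns Wess-Zumino models in four dimensions and says that the superpotential needs no counterterm at any order. On flat superspace it was derived with supergraphs by Grisaru, Siegel and Ro\v{c}ek \cite{GRS}, explained through holomorphy by Seiberg \cite{Seiberg}, and obtained algebraically from local couplings by Flume and Kraus \cite{FK}. Covariant supergraphs and heat kernel expansions \cite{BK} lead one to expect that it survives the coupling to a curved supergravity background. This coupling is also the standard way to place a supersymmetric theory on a curved spacetime \cite{FS}.
\sk

Mathematical results are much more limited. On Minkowski space, Grigore \cite{Grigore} showed that Epstein-Glaser renormalization can preserve the supersymmetry of the Wess-Zumino model to all orders, and superspace power counting was developed in \cite{CGS,Con}. On curved spacetimes, the perturbation theory of ordinary fields is due to Brunetti and Fredenhagen \cite{BF} and to Hollands and Wald \cite{HW1,HW2,HW3}. Franco and Polito \cite{FP} studied free fields on supermanifolds and raised the problem of defining their time-ordered products. The closest earlier theorem is that of de Medeiros and Hollands \cite{dMH}. They treat $\mathcal{N}=2$ superconformal gauge theories in components, on spacetimes with a twistor spinor, and prove by cohomological methods that the beta function is one-loop exact. Hack, Hanisch and Schenkel \cite{HHS} found the right form of local covariance \cite{BFV} for supersymmetric theories, namely a functor enriched over supersets, and constructed such functors for free unconstrained superfields. They left open the chiral model in $4\vert4$ dimensions, the construction of interacting theories, and the non-renormalization theorems which motivated their work.
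\sk

In this paper we solve these three problems for Wess-Zumino models. Consider finitely many chiral superfields with an arbitrary polynomial superpotential, to which arbitrary polynomial D-terms may be added. We prove:
\begin{itemize}
\item There are renormalized time-ordered products, defined simultaneously on all globally hyperbolic backgrounds of old minimal supergravity, which are causal, unitary and supergeometrically covariant (Theorem \ref{theo:T}).
\item The superpotential is not renormalized. Every counterterm (Theorem \ref{theo:counter}) and every change of the Lagrangian under a change of scale (Theorem \ref{theo:RG}) is a D-term which is polynomial in the curvature and independent of the background.
\item The interacting observables form an enriched functor (Theorem \ref{theo:functor}). In particular, every rigid supersymmetry of a background acts on the interacting algebra.
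\end{itemize}
To our knowledge, none of these statements had been proved on general curved superspaces.
\sk

The main obstacle is that a generic Lorentzian background offers neither momentum space nor Wick rotation. Moreover, known results on ordinary fields cannot simply be applied to the components, because the splitting into components is not covariant. We instead regularize the delta function in the equation for the propagator by a complex power of the supergeodesic interval. The regularized equation has a unique formal solution, which is therefore covariant, and we renormalize by minimal subtraction.

Several ingredients come from earlier work. Analytic regularization by sector decomposition goes back to Speer \cite{Speer}. Complex powers of the interval were used on curved spacetimes by Borcherds \cite{Borcherds}, by Dang \cite{Dang} for analytic metrics, and by G\'er\'e, Hack and Pinamonti \cite{GHP} for scalar fields; see \cite{DZ} for the Riemannian case. The combination of minimal subtraction with causal factorization follows \cite{DFKR}, the scaling expansion is adapted from \cite{HW2}, and the passage from poles to the renormalization group follows 't~Hooft \cite{tH}. Turning a chiral vertex into a full superspace integral by means of an attached propagator is the idea of \cite{GRS}.

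All our results are perturbative, and we do not treat gauge fields. We prove covariance of the theory. We do not study the conservation of the supercurrent as a composite field, which is the separate question discussed in \cite{Pap}, nor the time-slice axiom for the interacting algebras. Finite infrared contributions to an effective superpotential \cite{JJW} are not counterterms and are not excluded.
\sk

The paper is organized as follows. Section \ref{sec:prelim} collects the facts on curved superspace that we use, and Section \ref{sec:free} quantizes the free model. In Section \ref{sec:axioms} we state the axioms for time-ordered products and define D-terms. The regularized propagator is built in Section \ref{sec:reg}. In Section \ref{sec:T} we determine the counterterms and construct the time-ordered products. Section \ref{sec:RG} contains the non-renormalization theorem for the renormalization group, Section \ref{sec:functor} the enriched interacting theory and Section \ref{sec:examples} the examples. Appendix \ref{app:mero} proves the meromorphic continuation of Feynman amplitudes for smooth Lorentz metrics.

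\section{\label{sec:prelim}Preliminaries on curved superspace}

\paragraph{Backgrounds:}
Let $\Lambda=\Lambda_n$ be a Grassmann algebra, $\Lambda^+$ its ideal of nilpotents and $\pt_n$ the associated superpoint. All geometric objects are relative to $\pt_n$ in the sense of \cite[Section 6]{HHS}, so their coefficients lie in $\Lambda$. We write formulae for even arguments only. This is no restriction, because $\Lambda$ may be enlarged at any time \cite{DM}. We follow the conventions of \cite{BK,Kuz}; in particular the signature is $(-,+,+,+)$.\footnote{Complex conjugation reverses the order of odd factors. The convention of \cite{HHS} is obtained by multiplying the conjugation by $i$ on odd elements.}

\begin{defi}
A \emph{background} is a $4\vert4$-dimensional supermanifold $M$ with a relative supervielbein $E$ and spin connection $\Omega$, such that the reduced oriented and time-oriented Lorentz manifold $(\tM,\tilde g)$ is globally hyperbolic and the covariant derivatives $\DD_A=(\DD_a,\DD_\alpha,\bar\DD^{\dot\alpha})$ obey the algebra of old minimal supergravity \cite[Section 2]{Kuz}. A \emph{morphism} is a relative open embedding with causally convex image which preserves $(E,\Omega)$ up to a local Lorentz transformation.
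\end{defi}
The algebra begins with
\begin{equation}\label{eqn:algebra}
\{\DD_\alpha,\bar\DD_{\dot\alpha}\}=-2i\,\DD_{\alpha\dot\alpha}~,\quad
\{\DD_\alpha,\DD_\beta\}=-4\bar R\,M_{\alpha\beta}~,\quad
\{\bar\DD_{\dot\alpha},\bar\DD_{\dot\beta}\}=4R\,\bar M_{\dot\alpha\dot\beta}~.
\end{equation}
The other commutators are combinations of the $\DD_A$ and the Lorentz generators whose coefficients are \emph{curvature polynomials}. These are polynomials in the superfields $R,G_a,W_{\alpha\beta\gamma}$, their conjugates and their covariant derivatives. All relations are homogeneous if $\DD_\alpha,R,G_a,W_{\alpha\beta\gamma}$ are given the dimensions $\frac12,1,1,\frac32$ and the R-charges $-1,2,0,1$.

\paragraph{Chiral superfields:}
A scalar superfield $X$ is chiral if $\bar\DD_{\dot\alpha}X=0$ and antichiral if $\DD_\alpha X=0$. Put $\bar\Delta:=-\frac14(\bar\DD^2-4R)$ and $\Delta:=-\frac14(\DD^2-4\bar R)$. We write $\int E$ for the Berezin integral defined by the supervielbein and $U\vert$ for the restriction to $\tM$. We use the following standard facts \cite[Chapters 5 and 6]{BK}, together with their conjugates.
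\begin{itemize}
\item[(G1)] $\bar\Delta U$ is chiral for every scalar $U$, and $\bar\Delta(XU)=X\bar\Delta U$ for chiral $X$. Covariant derivatives can be integrated by parts under $\int E$.
\item[(G2)] Let $\DD^I$ run through $1,\DD_\alpha,\DD^2$, and similarly $\bar\DD^J$. The map $U\mapsto(\DD^I\bar\DD^JU\vert)_{I,J}$ is a bijection, and its inverse is a differential operator. $U$ is chiral if and only if the entries with $\bar\DD^J\neq1$ vanish. We call $(\DD^IX\vert)_I$ the \emph{components} of a chiral superfield $X$.
\item[(G3)] Every compactly supported chiral $X$ equals $\bar\Delta U$ for some compactly supported $U$, and the chiral integral is $\int\EE\,X=\int E\,U$.
\item[(G4)] The connection induced on $\tM$ is metric with totally antisymmetric torsion, so its geodesics are those of $\tilde g$.
\end{itemize}

\paragraph{Normal coordinates:}
Let $\zeta=(\xi^a,\theta^\alpha,\bar\theta_{\dot\alpha})$ be the normal coordinates of $z$ about a nearby point $z'$. The functions
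\begin{equation}
\sigma(z,z'):=\eta_{ab}\,\xi^a\xi^b~,\qquad \vartheta(z,z'):=\theta^2\bar\theta^2
\end{equation}
are real, even and Lorentz invariant, hence preserved by morphisms. By (G4), $\sigma$ differs in any chart by a nilpotent function from the signed squared geodesic distance $\sigma_0$ of $\tilde g$.

Now fix a $\Lambda$-point $z$, and use normal coordinates about $z$ and the radially parallel frame. Put $\delta_\rho\zeta:=(\rho^2\xi,\rho\theta,\rho\bar\theta)$. Pull $(E,\Omega)$ back along $\delta_\rho$ and divide the vector and spinor parts of $E$ by $\rho^2$ and $\rho$. This gives a geometry $M_\rho$. Integrating the structure equations along rays yields the normal coordinate expansion \cite{McA,GGKS}:
\begin{itemize}
\item[(G5)] $M_\rho$ is smooth in $\rho\in[0,1]$ and $M_0$ is flat superspace. The Taylor coefficients of $E$ and $\Omega$ at $\zeta=0$ are given by fixed curvature polynomials at $z$. The Taylor coefficients of a tensor superfield are its symmetrized covariant derivatives at $z$.
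\end{itemize}

\paragraph{Universal quantities:}
Let $\CC$ be the algebra of curvature polynomials and $V$ a fixed vector space. A quantity in $\Lambda\otimes V$ depending on $(M,z)$ is \emph{universal} if it is the value at $z$ of a fixed element of $\CC\otimes V$. If $L$ is a fixed injective linear map and $Lv$ is universal, then so is $v$, since $L$ has a linear left inverse. A smooth function of several points is universal if its Taylor coefficients at $(z,\dots,z)$ in normal coordinates are. By (G5) this holds for curvature polynomials and for the integration density. It holds for $\sigma$ and $\vartheta$ because the geodesic equation can be solved in formal power series.

\paragraph{Kernels:}
A kernel $k(z,z')$ is \emph{mixed} if it is chiral in $z$ and antichiral in $z'$. Primed operators act on $z'$, and $k^\dagger(z,z'):=\overline{k(z',z)}$. The kernel of the identity with respect to $\int E$ is $\delta$. Supports and wave front sets are those of the coefficient distributions, so they live on powers of $\tM$. We denote the closed future and past cones of covectors by $\bar V_\pm$.

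Let $\Gamma_\pm$ consist of all $(x,p;x',-p')$ such that $(x,p)$ and $(x',p')$ lie on one null bicharacteristic and $p\in\bar V_\pm\setminus0$. The Feynman cone $\Gamma_F$ consists of the conormal bundle of the diagonal, the part of $\Gamma_+$ with $x\in J^+(x')$, and the part of $\Gamma_-$ with $x\in J^-(x')$.

We shall use families of distributions which are meromorphic in a variable $s$ with values in H\"ormander's space of distributions with wave front set in a fixed closed cone. Products which satisfy H\"ormander's criterion \cite[Theorem 8.2.10]{Hor} preserve holomorphy \cite{BDH}. The principal part at $s=0$ is denoted by $\pp$.

\section{\label{sec:free}The free theory}
The free action of the chiral superfields $\Phi^1,\dots,\Phi^r$ is $S_0=\int E\,\sum_i\bar\Phi^i\Phi^i$, with field equation $\Delta\Phi^i=0$. Masses will be treated as part of the superpotential.

\begin{lem}\label{lem:components}
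On the components of chiral superfields, $\bar\Delta\Delta=A\,(P+\mathcal N)$. Here $A$ is an invertible matrix function, $P$ is a normally hyperbolic operator on $\tM$ which does not depend on $\Lambda$, and $\mathcal N$ is a differential operator with coefficients in $\Lambda^+$.
\end{lem}
\begin{proof}
The algebra allows us to reorder any string of covariant derivatives of a chiral $\Phi$ into terms $\DD_{(a_1}\cdots\DD_{a_k)}\DD^J\Phi$ with coefficients in $\CC$. In flat superspace $\bar\Delta\Delta\Phi=\Box\Phi$. Hence $\DD^I\bar\Delta\Delta\Phi$ equals $\DD^a\DD_a\DD^I\Phi$ plus terms containing curvature. Since curvature has dimension at least $1$, these terms have $k\leq1+\frac12(|I|-|J|)$. So $k\le1$ unless $|I|=2$ and $|J|=0$. In that case a term with $k=2$ is linear in $R,\bar R,G_a$, and Lorentz covariance leaves only multiples of $\DD^a\DD_a\Phi$.

Modulo $\Lambda^+$ the gravitino vanishes, so $\DD_a$ restricts to a covariant derivative on $\tM$. Thus, modulo $\Lambda^+$, the operator has order two and principal symbol $\tilde g^{-1}(p,p)A$ with $A$ triangular and unipotent.
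\end{proof}

\begin{lem}\label{lem:smooth}
Let $N\subseteq\tM$ be open and causally convex. Let $v$ be a kernel over $N\times N$ which is chiral in $z$, with $\Delta v$ smooth and $\WF(v)\subseteq\Gamma_F$. Then $v$ is smooth. The same holds if $v$ is antichiral in $z'$ and $\bar\Delta'v$ is smooth.
\end{lem}
\begin{proof}
By Lemma \ref{lem:components} and induction over the powers of $\Lambda^+$, we may assume that $Pv$ is smooth. Let $(x,p;x',-p')\in\WF(v)$. Then $p\neq0$, so $p$ is null, and $\WF(v)$ contains the whole bicharacteristic through $(x,p)$ in $N$, with $(x',-p')$ fixed \cite{Dencker}. This bicharacteristic passes through $x'$. It therefore contains points in the future and in the past of $x'$ with the same sign of frequency, which contradicts $\WF(v)\subseteq\Gamma_F$. The second case is symmetric.
\end{proof}

The operator $P$ has retarded and advanced Green's operators $P^{-1}_{\ret/\adv}$ \cite{BGP}. Their wave front sets lie in the union of $\Gamma_+$, $\Gamma_-$ and the conormal bundle of the diagonal \cite{IS}. The finite sums $\sum_j(-P^{-1}_{\ret/\adv}\mathcal N)^jP^{-1}_{\ret/\adv}A^{-1}$ are Green's operators for $\bar\Delta\Delta$. They obey the same bound, because it is stable under composition. By conjugation $\Delta\bar\Delta$ has Green's operators too. It follows that $\Delta$, as a map from chiral to antichiral superfields, has the Green's operators $\Delta^{-1}_{\ret/\adv}=(\bar\Delta\Delta)^{-1}_{\ret/\adv}\,\bar\Delta$.

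Let $\GG^{\ret/\adv}$ be the kernel of $\Delta^{-1}_{\ret/\adv}\circ\Delta$ on unconstrained test superfields. Put $\Phi=\GG^\ret f$ and $\Psi=\GG^\adv f'$. By (G1) and (G3),
\[
\int E\,\bar f'\,\Phi=\int E\,\bar\Psi\,\Phi=\int E\,\bar\Psi\,f~.
\]
Hence $(\GG^\ret)^\dagger=\GG^\adv$, and both kernels are mixed.

\begin{propo}
Every background has a \emph{Hadamard pair}, i.e.\ mixed kernels $\omega^\pm$ with
\begin{equation}
(\omega^\pm)^\dagger=\omega^\pm~,\quad\Delta\omega^\pm=0~,\quad\WF(\omega^\pm)\subseteq\Gamma_\pm~,\quad\omega^+-\omega^-=i(\GG^\ret-\GG^\adv)~.
\end{equation}
\end{propo}
\begin{proof}
The kernel $\GG:=\GG^\ret-\GG^\adv$ solves $\Delta\GG=0$. Ellipticity of $P$ off the null cone and induction over the powers of $\Lambda^+$ give $\WF(\GG)\subseteq\Gamma_+\cup\Gamma_-$. These two closed cones are disjoint. A microlocal partition of unity, applied to the components, therefore splits $i\GG=\omega^+-\omega^-$ with $\WF(\omega^\pm)\subseteq\Gamma_\pm$. We replace $\omega^\pm$ by their hermitian parts. The kernel $\Delta\omega^+=\Delta\omega^-$ has its wave front set in both cones, so it is smooth.

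Let $\chi$ be a function on $\tM$ which is $0$ before one Cauchy surface and $1$ after a later one, acting on components. The operator $\Pi:=1-(\Delta_\ret^{-1}\chi+\Delta_\adv^{-1}(1-\chi))\Delta$ satisfies $\Delta\Pi=0$ and fixes solutions. Apply $\Pi$ in the first variable and its conjugate in the second. This changes $\omega^\pm$ by smooth kernels and fixes $\GG$, so the result is a Hadamard pair.
\end{proof}

The Feynman propagator is $K_F:=\omega^++i\GG^\adv=\omega^-+i\GG^\ret$. It equals $\omega^\pm$ where $x\notin J^\mp(x')$, and it satisfies
\begin{equation}\label{eqn:KF}
\Delta K_F=i\Delta\delta~,\qquad\bar\Delta'K_F=i\bar\Delta'\delta~,\qquad\WF(K_F)\subseteq\Gamma_F~.
\end{equation}

Let $\FF(M)$ be the space of polynomial functionals of $\Phi^i,\bar\Phi^i$ which are \emph{microcausal}. This means that their component kernels of degree $k$ are compactly supported distributions whose wave front sets avoid $\bar V_+^k\cup\bar V_-^k$. For a mixed kernel $k$ put
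\[
\sC_k:=\sum_i\Big\langle k,\frac{\delta}{\delta\Phi^i}\otimes\frac{\delta}{\delta\bar\Phi^i}\Big\rangle~.
\]
On tensor products, $\sC_k^{jl}$ differentiates the $j$-th factor by $\Phi$ and the $l$-th factor by $\bar\Phi$, and $\mathsf m$ is pointwise multiplication. By \cite{BF,HW1}, applied to the components, complex conjugation and
\begin{equation}\label{eqn:star}
F\star F':=\mathsf m\circ\exp\big(\sC^{12}_{\omega^+}+\sC^{21}_{\omega^-}\big)(F\otimes F')
\end{equation}
make $\FF(M)$ a super-$\ast$-algebra.

Two Hadamard pairs differ by one smooth kernel $w$, since $\Gamma_+\cap\Gamma_-=\emptyset$. We identify the two algebras through $e^{\sC_w}$. Green's operators are unique, so Hadamard pairs pull back along morphisms. Hence $F\mapsto F\circ\chi^\ast$ defines an injective homomorphism $\FF(\chi)$ for each morphism $\chi$, and $\FF$ is a functor.

\section{\label{sec:axioms}Axiomatic definition of time-ordered products}
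The space $\FF_\loc(M)$ of \emph{local functionals} is spanned by the constants and the integrals $\int E\,f\cdot O$. Here $f$ is a compactly supported tensor superfield and $O$ is a monomial in the fields and their covariant derivatives. By (G2) these are exactly the local polynomial functionals of the components.

Local functionals can be decomposed linearly. Let $\{\varrho_\alpha\}$ be a partition of unity on $\tM$, acting on components, and let $F$ be homogeneous of degree $k\geq1$. Then
\begin{equation}\label{eqn:split}
F=\sum_\alpha F_\alpha~,\qquad F_\alpha(\Phi):=k^{-1}F^{(1)}(\Phi)[\varrho_\alpha\Phi]~,\qquad\supp F_\alpha\subseteq\supp F\cap\supp\varrho_\alpha~.
\end{equation}

\begin{defi}
\emph{Time-ordered products} are symmetric $\Lambda$-multilinear maps $T_n:\FF_\loc(M)^n\to\FF(M)$, for all backgrounds $M$, with $T_0=1$, $T_1(1)=1$ and the following properties. We write $S(F):=\sum_n\frac{i^n}{n!}T_n(F,\dots,F)$ for their generating series.
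\begin{itemize}
\item[(T1)] Causality: $T(F_I,F_J)=T(F_I)\star T(F_J)$ if $\supp F_i\cap J^-(\supp F_j)=\emptyset$ for all $i\in I$, $j\in J$.
\item[(T2)] Unitarity: $S(F^\ast)^\ast\star S(F)=1$.
\item[(T3)] Field independence: $T_n$ commutes with the shifts $\Phi\mapsto\Phi+\Phi_0$.
\item[(T4)] Field equation: For linear $\ell$,
$T_{n+1}(\ell,F_1,\dots,F_n)=\mathsf m\circ(1+\sC^{12}_{K_F}+\sC^{21}_{K_F})(\ell\otimes T_n(F_1,\dots,F_n))$.
\item[(T5)] Covariance: $T_n$ commutes with $\FF(\chi)$ for every morphism $\chi$, and with every homomorphism of Grassmann algebras $\Lambda\to\Lambda'$.
\end{itemize}
\end{defi}
Supersymmetry transformations are morphisms with odd parameters, so they are included in (T5). The next lemma is the usual Epstein-Glaser patching argument \cite{BF}.

\begin{lem}\label{lem:glue}
Fix a cover of $\tM$ by causally convex open sets.
\begin{itemize}
\item[(i)] Maps $T_n$ satisfying (T1) are determined by their restrictions to the members of the cover.
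\item[(ii)] Suppose that maps satisfying (T1)--(T4) are given on each member and agree on overlaps. Then they extend to maps on $M$ satisfying (T1)--(T4).
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $n$. Each point of $\tM^n$ has a neighborhood $O_1\times\dots\times O_n$ of one of two types. Either all $O_j$ lie in one member of the cover, or there is a proper splitting $I\sqcup J$ with $O_i\cap J^-(O_j)=\emptyset$ for $i\in I$, $j\in J$. Indeed, off the thin diagonal we choose a point which is latest for a time function and let $I$ consist of the indices of its copies. By \eqref{eqn:split}, $T_n(F_1,\dots,F_n)$ is a finite sum of terms of these two types. Their values are prescribed by the local maps or by (T1), which proves (i).

For (ii) we take these prescriptions as the definition. They agree whenever two of them apply. For two splittings this follows by passing to the common refinement into four sets, the middle two of which are spacelike separated. In the other cases it holds by hypothesis. Applying \eqref{eqn:split} twice shows that the result is independent of the decomposition, and (T1) follows. Each of (T2)--(T4) equates two expressions which both factorize causally; for (T2) these are $S(F)$ and $(S(F^\ast)^\ast)^{-1}$. So they follow from their local versions as in (i).
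\end{proof}

\begin{defi}\label{defi:lagr}
\emph{Couplings} are compactly supported external superfields. A \emph{Lagrangian} is an expression
\begin{equation}
L=\int\EE\,\WW+\int\bar\EE\,\widetilde\WW+\int E\,\KK~,
\end{equation}
in which every monomial contains a coupling. The \emph{superpotential} $\WW$ is a polynomial in the $\Phi^i$ and chiral couplings, and $\widetilde\WW$ is a polynomial in the $\bar\Phi^i$ and antichiral couplings. The density $\KK$ is a Lorentz invariant polynomial in the fields, the couplings, the curvature and their covariant derivatives. All three polynomials are independent of the background. If $\WW=\widetilde\WW=0$, we call $L$ a \emph{D-term}.
\end{defi}

\begin{rem}\label{rem:meaning}
By (G3), $\int\EE\,\WW$ can be written as a full superspace integral, but not with a density of the above form. To see this, take flat superspace and let the couplings and $\Phi=\varphi$ be constant on an open set. There $\delta L/\delta\Phi^i$ is the sum of $\partial_i\WW(\varphi)$ and $\bar\Delta$ of a constant, and the latter vanishes. So the functionals $L$ determine $\WW$ up to a field independent term, and no D-term can imitate a superpotential. Curvature couplings such as $\int\EE\,\lambda R\,\Phi^k=\int E\,\lambda\Phi^k$ are D-terms.
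\end{rem}

\section{\label{sec:reg}Construction of the regularized propagator}
The function $c:=\bar\Delta\Delta'\vartheta$ is mixed. On the diagonal it equals $1$ up to nilpotents, since only the term in which each of the four odd derivatives hits one odd factor survives.

We call a causally convex open set $N\subseteq\tM$ \emph{small} if it lies in a geodesically convex coordinate ball $N'$ on which $c$ is invertible and on which $\sigma_0$ satisfies, after a constant rescaling, the hypothesis of Lemma \ref{lem:mero}. Small sets form a basis of the topology. We construct kernels over $N'\times N'$ and use them over $N\times N$.

Put $\hat\vartheta:=\vartheta/c$. Then $\bar\Delta\Delta'\hat\vartheta=1$, so (G1) gives
\begin{equation}\label{eqn:prepot}
k=\bar\Delta\Delta'(\hat\vartheta\,k)=\bar\Delta\Delta'(\hat\vartheta^\dagger k)\qquad\text{for every mixed kernel }k~.
\end{equation}

\subsection{Complex powers of the interval}
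Let $\MM$ be the space of families
\begin{equation}
k(s)=a(s)\,(\sigma+i0)^{s-m}~,\qquad m\in\mathbb Z~,
\end{equation}
where $a(s)$ is a smooth kernel which is meromorphic on $\Re s>-1$ with finitely many poles. Powers of $\sigma$ are defined by the finite Taylor expansion about $\sigma_0$. We obtain the same space if we replace $\sigma$ by $\sigma_0$ in any chart. It is stable under differential operators, and any given number of derivatives of $k(s)$ is continuous once $\Re s$ is large.

Let $\MM_\infty$ consist of the elements for which $m$ can be taken arbitrarily negative. These are families of smooth kernels which vanish to infinite order on the diagonal.

On $\bbR^4$, the distribution $(\xi^2+i0)^{s-m}$ is meromorphic in $s$. Its wave front set consists of covectors over the origin and of positive multiples of $\dd(\xi^2)$ over the light cone. Moreover $s(\xi^2+i0)^{s-2}\to-i\pi^2\delta(\xi)$ as $s\to0$ \cite[Chapter III]{GS}. Using normal coordinates about $z'$, we see that each $k\in\MM$ is meromorphic with wave front set in $\Gamma_F$, and that
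\begin{equation}
d(s):=-\pi^{-2}\,s\,\vartheta\,(\sigma+i0)^{s-2}
\end{equation}
is holomorphic at $s=0$ with $d(0)=i\delta$.

\begin{lem}\label{lem:solve}
$\Delta$ maps the elements of $\MM/\MM_\infty$ which are chiral in $z$ bijectively onto those which are antichiral in $z$.
\end{lem}
\begin{proof}
We pass to components. It suffices to show that $P$ is bijective modulo $\MM_\infty$. Then so are $P+\mathcal N$, $\bar\Delta\Delta$ and, by the same argument, $\Delta\bar\Delta$, and hence so is $\Delta$.

Let $X=\frac12\nabla\sigma_0$ be the radial vector field in the first variable. We have $X\sigma_0=2\sigma_0$, and $\Box\sigma_0=8$ on the diagonal. Therefore
\begin{equation}\label{eqn:transport}
P\big(a\,(\sigma_0+i0)^t\big)=4t\,(\sigma_0+i0)^{t-1}\,(X+e+t+1)\,a+(\sigma_0+i0)^t\,Pa~,
\end{equation}
with a smooth matrix $e$ vanishing on the diagonal. Conjugation by radial transport removes $e$. The operator $X+t$ has the inverse $a\mapsto\int_0^1\lambda^{t-1}a(\lambda\xi)\,\dd\lambda$. By Taylor's formula this inverse continues meromorphically in $t$, with poles only at $0,-1,-2,\dots$.

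Given a right-hand side in $\MM$, we can thus solve \eqref{eqn:transport} successively and obtain a formal solution $\sum_{j\ge0}a_j(s)(\sigma_0+i0)^{s-m+j}$. Only finitely many steps create poles in $\Re s>-1$, so one polynomial in $s$ clears all of them. Choose a cutoff $\chi$ equal to $1$ near $0$ and let $\varepsilon_j\to0$ fast enough. Borel's construction $\sum_j\chi(\sigma_0/\varepsilon_j)\,a_j\,\sigma_0^j$ then converges in $C^\infty$, locally uniformly in $s$. It gives a solution modulo $\MM_\infty$.

For injectivity, let $P(a(\sigma_0+i0)^t)\in\MM_\infty$ with $t=s-m$. By \eqref{eqn:transport}, $(X+e+t+1)a=\sigma_0a'$ with $a'$ smooth. Hence $a=\sigma_0\,(X+e+t+3)^{-1}a'$, so $m$ can be lowered by one. Repeating this step proves the claim. The argument also applies to each fixed $s\notin\mathbb Z$.
\end{proof}

For $k\in\MM$ let $k^\ddagger(s):=a(\bar s)^\dagger(\sigma^\dagger+i0)^{s-m}$. Thus we conjugate the coefficient but keep the prescription $+i0$. This is well defined, because $k^\ddagger(s)$ equals $k(\bar s)^\dagger$ where $\sigma_0>0$ and $e^{2\pi is}k(\bar s)^\dagger$ where $\sigma_0<0$.

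\begin{defi}
Let $u\in\MM$ be chiral in $z$ with $\Delta u-\Delta d\in\MM_\infty$. For a scale $\mu>0$ we set
\begin{equation}
b:=\tfrac12\,\mu^{2s}\big(\hat\vartheta u+(\hat\vartheta u)^\ddagger\big)~,\quad B:=b-\pp b~,\quad h:=\bar\Delta\Delta'b~,\quad H:=\bar\Delta\Delta'B~.
\end{equation}
\end{defi}
By Lemma \ref{lem:solve}, $b$ exists and is unique modulo $\MM_\infty$. The kernels $h$ and $H$ are mixed, and $h^\ddagger=h$.

\begin{propo}\label{propo:H}
The kernels $\pp b$ and $w:=K_F-H(0)$ are smooth.
\end{propo}
\begin{proof}
Let $u=\sum_ju_js^j$ be the Laurent expansion. By \eqref{eqn:KF}, the kernels $\Delta u_j$ for $j<0$ and $\Delta(u_0-K_F)$ are smooth. Lemma \ref{lem:smooth} shows that $\pp u$ and $u_0-K_F$ are smooth.

The family $u^\ddagger$ is antichiral in $z'$ and solves $\bar\Delta'u^\ddagger=\bar\Delta'd^\ddagger$ modulo $\MM_\infty$. Here $d^\ddagger(s;z,z')=d(s;z',z)$ also tends to $i\delta$. So the same conclusions hold for $u^\ddagger$. Hence $\pp b$ is smooth, and $B(0)=\frac12(\hat\vartheta+\hat\vartheta^\dagger)K_F$ up to a smooth kernel. Now apply \eqref{eqn:prepot}.
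\end{proof}

\subsection{Dependence on the background}
Let $k\in\MM$ and use normal coordinates about a point $z$. We write $k$ in terms of $\sigma_0$ and expand in $\rho$. This gives a formal series
\begin{equation}\label{eqn:expansion}
k(s;\delta_\rho\zeta,\delta_\rho\zeta')\sim\rho^{4s}\sum_{l\geq l_0}\rho^l\,k_{(l)}(s;\zeta,\zeta')~,\qquad k_{(l)}\in\Lambda\otimes\MM^\flat~.
\end{equation}
The space $\MM^\flat$ is spanned, over the meromorphic functions of $s$, by the products of polynomials in $\zeta,\zeta'$ with powers $((\xi-\xi')^2+i0)^{s-j}$. At spacelike separation \eqref{eqn:expansion} is an asymptotic expansion. It commutes with differential operators and vanishes for $k\in\MM_\infty$. We call $k$ universal if all $k_{(l)}$ are universal.

\begin{propo}\label{propo:univ}
The family $b$ and the smooth kernel $\pp b$ are universal.
\end{propo}
\begin{proof}
The family $d$ is universal, because $\rho^{-4}\sigma(\delta_\rho\zeta,\delta_\rho\zeta')$ is the interval of $M_\rho$. Insert \eqref{eqn:expansion} into $\bar\DD u=0$ and $\Delta u=\Delta d$, and let $\bar\DD_0,\Delta_0$ be the flat operators. By (G5), the pair $(\bar\DD_0u_{(l)},\Delta_0u_{(l)})$ is a universal linear expression in the coefficients of $d$ and the $u_{(l')}$ with $l'<l$.

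The map $(\bar\DD_0,\Delta_0)$ is injective on $\MM^\flat$. Indeed, by the last part of the proof of Lemma \ref{lem:solve}, an element of its kernel has a polynomial coefficient which vanishes to infinite order on the diagonal. So $u_{(l)}=0$ below a fixed order, and all $u_{(l)}$ are universal by induction. Since $\hat\vartheta$ is universal, so is $b$.

Finally, take principal parts in the asymptotic expansion of $b$ at spacelike separation. As $\pp b$ is smooth, no powers of $\log\rho$ can occur. Hence the Taylor polynomial of weight $l$ of $\pp b$ is $\pp b_{(l)}$, which is universal.
\end{proof}

\section{\label{sec:T}Construction of time-ordered products}
Until the last step we work with functionals supported in a small set $N$. Besides the chiral fields with propagator $H$, we use an auxiliary theory of \emph{unconstrained} complex superfields $U^i$ with propagator $B$. For $k=H$ or $k=B$, and local functionals of the corresponding fields, put
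\begin{equation}
\TT_k(F_1,\dots,F_n):=\mathsf m\circ\exp\Big(\sum_{j\neq l}\sC^{jl}_{k(s)}\Big)(F_1\otimes\dots\otimes F_n)~,\qquad\cS_k(F):=\sum_n\frac{i^n}{n!}\TT_k(F,\dots,F)~.
\end{equation}
For large $\Re s$ these are ordinary convergent integrals.

\begin{lem}\label{lem:regT}
$\TT_k(F_1,\dots,F_n)$ extends to a meromorphic family of microcausal functionals on $\Re s>-1$. If the supports are ordered as in (T1), then
\begin{equation}\label{eqn:factor}
\TT_k(F_I,F_J)=\mathsf m\circ\exp\big(\sC^{12}_{k(s)}+\sC^{21}_{k(s)}\big)\big(\TT_k(F_I)\otimes\TT_k(F_J)\big)~.
\end{equation}
For microcausal families with such supports, the product on the right preserves holomorphy at $s=0$.
\end{lem}
\begin{proof}
Integrate over the odd coordinates. Each kernel of $\TT_k$ becomes a finite sum of terms $f(s)\,t(s)$, with $t(s)$ as in Lemma \ref{lem:mero} and $f(s)$ a meromorphic family of test functions, to whose vertices external legs are attached. The covectors of the legs at a vertex add up to a covector of $t(s)$. So the first claim follows from Lemma \ref{lem:mero}.

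Equation \eqref{eqn:factor} is clear for large $\Re s$. The family $k(s)$ is holomorphic at $0$ with wave front set in $\Gamma_F$. The lines joining the two groups therefore contribute covectors in $\bar V_+$ to the first group and in $\bar V_-$ to the second. Microcausality then gives H\"ormander's criterion. This proves the last claim, and \eqref{eqn:factor} follows by analytic continuation.
\end{proof}

\subsection{Counterterms for unconstrained superfields}
A \emph{minimal subtraction} for $k$ is a series $Z(F)=F+\sum_{n\geq2}\frac1{n!}Z_n(F,\dots,F)$ such that $\cS_k\circ Z$ is holomorphic at $s=0$. The $Z_n$ are required to be symmetric multilinear maps from local functionals to $s^{-1}\bbC[s^{-1}]\otimes\FF_\loc$.

At order $n$, the series $\cS_k\circ Z$ has the form $iZ_n+Q_n$, where $Q_n$ involves only $Z_2,\dots,Z_{n-1}$. Hence $Z$ is unique if it exists, and
\begin{equation}\label{eqn:Zrec}
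Z_n=i\,\pp Q_n~.
\end{equation}

\begin{propo}\label{propo:aux}
A minimal subtraction $Z^B$ for $B$ exists, and $Z^B_n$ vanishes if one argument is constant. Let $F_j=\int E\,f_j\cdot O_j$, with $O_j$ a monomial in $U,\bar U$ and their covariant derivatives. Then $Z^B_n(F_1,\dots,F_n)$ is a D-term which is multilinear in the couplings $f_j$ and whose density does not depend on $M$ or $N$.
\end{propo}
\begin{proof}
We use induction on $n$ and define $Z^B_n$ by \eqref{eqn:Zrec}. Since $\cS_B(F+\mathrm{const})=e^{i\,\mathrm{const}}\cS_B(F)$, no counterterm with a constant argument arises. By induction, $Q_n$ commutes with shifts of $U$. A shift by $U_0$ turns $F_j$ into a sum of functionals of the same form, whose couplings are products of $f_j$ with derivatives of $U_0$. It therefore suffices to evaluate at $U=0$.
\sk

\emph{Step 1: The structure of $Q_n$.} The value $Q_n(F_1,\dots,F_n)(0)$ is a finite sum over partitions of $\{1,\dots,n\}$ into at least two blocks and over graphs on these blocks. Each block is one vertex, given by some $F_j$ or by a counterterm of lower order. We integrate by parts to free $f_1$ from derivatives and obtain
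\begin{equation}
Q_n(F_1,\dots,F_n)(0)=\int E(z)\,f_1(z)\cdot\big\langle\tau(s,z),f_2\otimes\dots\otimes f_n\big\rangle~.
\end{equation}
Here $\tau(s,z)$ is a sum of integrals over the vertices not containing $1$, with the vertex containing $1$ placed at $z$. Each integrand is a product of a power of $s^{-1}$, curvature polynomials, covariant derivatives of $f_2,\dots,f_n$, and covariant derivatives of $b$ and $\pp b$. By Lemma \ref{lem:mero} (i), $\tau$ is meromorphic in $s$ and smooth in $z$.
\sk

\emph{Step 2: The pole is local.} Suppose that the supports of the $f_j$ are causally ordered with respect to a proper splitting $I\sqcup J$. By induction, the counterterm of a block meeting both $I$ and $J$ vanishes. By \eqref{eqn:factor}, $Q_n$ is then the product of the $I$-th and $J$-th multilinear parts of $\cS_B\circ Z^B$. Both have order less than $n$ and are holomorphic at $0$, so $\pp Q_n=0$ by Lemma \ref{lem:regT}.

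Every point off the thin diagonal has a product neighborhood of this kind. Hence, in normal coordinates about $z$,
\begin{equation}
\pp\tau(s,z)=\sum_\alpha c_\alpha(s,z)\,\partial^\alpha\delta(\zeta_2,\dots,\zeta_n)~.
\end{equation}

\emph{Step 3: The pole is universal.} Let $\chi$ be a cutoff equal to $1$ near $0\in\bbR^4$. Up to a non-zero numerical factor, $c_\alpha$ equals
\begin{equation}\label{eqn:calpha}
\pp\,\Big\langle\tau(s,z),\ \zeta^\alpha\prod_{j=2}^n\chi(\xi_j/\rho^2)\Big\rangle
\end{equation}
for every small $\rho>0$. Substitute $\zeta_j\mapsto\delta_\rho\zeta_j$ in the integrals. The bracket becomes a finite sum of terms $\rho^{4\nu s-l}A(s,\rho)$, where $\nu$ is the number of factors $b$ and $l$ is an integer.

Write $\sigma_0=q_{\mu\nu}(\xi,\xi')(\xi-\xi')^\mu(\xi-\xi')^\nu$ with $q_{\mu\nu}(0,0)=\eta_{\mu\nu}$. For small $\rho$, Lemma \ref{lem:mero} (i) applies to $q_{\mu\nu}(\rho^2\xi,\rho^2\xi')$ with parameter $\rho$. So $A$ is meromorphic in $s$ and smooth in $\rho$ down to $\rho=0$.

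For large $\Re s$, the Taylor coefficients of $A$ in $\rho$ are found by multiplying the expansions \eqref{eqn:expansion} under the integral. By Proposition \ref{propo:univ} and (G5), they are sums of fixed curvature polynomials at $z$ times fixed functions of $s$. This persists under analytic continuation. Therefore \eqref{eqn:calpha} has the form
\[
\sum_{j\leq0}\,\sum_{j'\ge 0}c_{j,j'}\,\rho^j(\log\rho)^{j'}+o(1)\qquad(\rho\to0)~,
\]
with finitely many universal coefficients $c_{j,j'}$. Since \eqref{eqn:calpha} does not depend on $\rho$, it equals $c_{0,0}$. The factor $\zeta^\alpha$ raises all exponents of $\rho$ by its weight, so $c_\alpha=0$ for all $\alpha$ beyond a fixed order.
\sk

By (G5), the Taylor coefficients of $f_2,\dots,f_n$ at $z$ are covariant derivatives. Thus $Z^B_n$ is the integral of $f_1$ times a fixed polynomial in the curvature and the covariant derivatives of the other $f_j$. This polynomial transforms covariantly, because $Q_n$ does not depend on the frame and $f_1$ is arbitrary. By complete reducibility of the finite-dimensional representations of the spin group, the density can be represented by a Lorentz invariant polynomial.
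\end{proof}

\subsection{Counterterms for chiral superfields}
\begin{theo}\label{theo:counter}
A minimal subtraction $Z$ for $H$ exists. The counterterm $Z_n(F_1,\dots,F_n)$ is supported in the intersection of the supports of the $F_j$, and it vanishes if this intersection is empty. For every Lagrangian $L$,
\begin{equation}
Z(L)=L+\int E\,\KK^s~,
\end{equation}
where the last term is, at each order, a D-term whose density does not depend on the background. In particular, no counterterm contributes to the superpotential.
\end{theo}
\begin{proof}
For a functional $F$ of the chiral fields put $F^\sharp(U):=F(\Phi+\bar\Delta U,\bar\Phi+\Delta\bar U)$, where $\Phi$ is regarded as an external field. Since $H=\bar\Delta\Delta'B$, we have $\cS_B(F^\sharp)=\cS_H(F)^\sharp$. Induction in \eqref{eqn:Zrec} gives $Z_n^B(F_1^\sharp,\dots,F_n^\sharp)=Z_n(F_1,\dots,F_n)^\sharp$. Setting $U=0$, we see from Proposition \ref{propo:aux} that $Z_n$ is local and has the stated support.

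Now let $L$ be a Lagrangian. The part of $L^\sharp$ which does not depend on $U$ is a constant, so it drops out of $Z^B_n$. We claim that the rest is a D-term in $U$ whose couplings are polynomials in $\Phi$, $\bar\Phi$, the original couplings, the curvature and their covariant derivatives. For $\int E\,\KK$ this is clear. For the superpotential, (G1) and (G3) give
\begin{equation}
\int\EE\,\big(\WW(\Phi+\bar\Delta U)-\WW(\Phi)\big)=\int E\,\sum_iU^i\int_0^1\partial_i\WW(\Phi+t\bar\Delta U)\,\dd t~,
\end{equation}
because the inner integral is chiral. The term $\widetilde\WW$ is treated in the same way. Proposition \ref{propo:aux}, evaluated at $U=0$, now completes the proof.
\end{proof}

\subsection{Verification of the axioms}
For functionals supported in $N$ we define
\begin{equation}\label{eqn:defS}
S_\mu(F):=e^{\sC_w}\,(\cS_H\circ Z)(F)\big\vert_{s=0}~.
\end{equation}

\begin{theo}\label{theo:T}
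For every $\mu>0$, the maps \eqref{eqn:defS} extend uniquely to time-ordered products on all backgrounds. They satisfy (T1)--(T5).
\end{theo}
\begin{proof}
We first verify (T1)--(T4) on $N$.
\sk

\emph{Causality, field independence and field equation.} By Theorem \ref{theo:counter}, the factorization \eqref{eqn:factor} also holds for $\cS_H\circ Z$. At $s=0$, the operator $e^{\sC_w}$ turns the connecting lines $H(0)$ into $K_F$. On the relevant supports $K_F$ equals $\omega^+$ in $\sC^{12}$ and $\omega^-$ in $\sC^{21}$, which gives (T1). All operations commute with shifts, which gives (T3).

For linear $\ell$, the maps $\TT_H$ satisfy (T4) with $H(s)$ in place of $K_F$. Smearing $H(s)$ with a test function gives a smooth family which is holomorphic at $0$. So no counterterm with an argument $\ell$ arises, and (T4) follows.
\sk

\emph{Unitarity.} Put $K(s):=H(s)+w=h(s)+(w-\pp h)$ and $\bar K(s):=K(\bar s)^\dagger$. At spacelike separation we have $h(\bar s)^\dagger=h(s)$ and $K_F^\dagger=K_F$. Hence the smooth parts of $K(s)$ and $\bar K(s)$ agree there. They therefore agree to infinite order on the light cone and on the diagonal, and so do $w$ and $w^\dagger$. For large $\Re s$ we may thus define
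\begin{equation}
\omega^\pm(s):=\begin{cases}K(s)&\text{where }x\notin J^\mp(x')~,\\ \bar K(s)&\text{where }x\notin J^\pm(x')~.\end{cases}
\end{equation}
Up to a smooth kernel, $\omega^\pm(s)$ is $h(s)$ with $\sigma+i0$ replaced by $\sigma\pm i0\,\xi^0$. The powers of the latter are boundary values from a tube domain and are entire in the exponent. So $\omega^\pm(s)$ is meromorphic, with wave front set in $(\bar V_\pm\setminus0)\times(\bar V_\mp\setminus0)$.

Off the diagonal, $\omega^\pm(s)$ is holomorphic at $0$ with value $\omega^\pm$. The Laurent coefficients of order $\leq0$ of $\omega^\pm(s)-\omega^\pm$ are therefore supported on the diagonal. A non-zero distribution supported on the diagonal has a Fourier transform which is polynomial in the transverse variables, so its wave front set contains spacelike covectors. Hence these coefficients vanish, and $\omega^\pm(s)$ is holomorphic at $0$ with value $\omega^\pm$ everywhere.

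Let $\star_s$ be the product \eqref{eqn:star} formed with $\omega^\pm(s)$, and put $S^s:=e^{\sC_w}\cS_H$. We claim that
\begin{equation}\label{eqn:largest}
S^{\bar s}(F^\ast)^\ast\star_sS^s(F)=1~.
\end{equation}
At a fixed order and for large $\Re s$, the left side is the integral of a continuous function. This function is a signed sum over the ways to distribute the vertices between the two factors. At a configuration of distinct points, move a latest vertex from one factor to the other. By the definition of $\omega^\pm(s)$, no line changes its value, while the sign flips. So the sum vanishes, and \eqref{eqn:largest} follows by analytic continuation.

Now put $\widetilde Z^s(F):=Z^{\bar s}(F^\ast)^\ast$, where the superscript displays the dependence on $s$. Suppose that $\widetilde Z$ and $Z$ agree below order $n$. By \eqref{eqn:largest},
\[
S^{\bar s}\big(Z^{\bar s}(F^\ast)\big)^\ast\star_sS^s\big(Z^s(F)\big)=1+\tfrac{i}{n!}\,e^{\sC_w}(Z_n-\widetilde Z_n)(F,\dots,F)+O(F^{n+1})~.
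\]
The left side is holomorphic at $0$, while $Z_n-\widetilde Z_n$ is a pure pole. Hence $\widetilde Z=Z$, the left side equals $1$, and $s=0$ gives (T2).
\sk

\emph{Independence of choices and covariance.} Changing $b$ by an element of $\MM_\infty$ changes $H$ by a smooth family $v(s)$ which is holomorphic at $0$ and vanishes to infinite order on the diagonal. Then $\sC_v$ annihilates local functionals, so $\cS_{H+v}=e^{\sC_v}\cS_H$ and $Z$ is unchanged. As $w$ changes by $-v(0)$, the map \eqref{eqn:defS} is unchanged. A change of the Hadamard pair changes $w$ by exactly the kernel that we used to identify the algebras.

Thus \eqref{eqn:defS} depends only on $\Delta$, $\bar\Delta$, $\sigma$, $\vartheta$, the integral and $\mu$. These data are preserved by morphisms and by homomorphisms of Grassmann algebras. In particular, the maps belonging to two small sets agree near each common point, and hence on their intersection by Lemma \ref{lem:glue} (i). Lemma \ref{lem:glue} (ii) gives the extension to $M$, and part (i) gives (T5).
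\end{proof}

\section{\label{sec:RG}The non-renormalization theorem}
The scale $\mu$ is the only free parameter of our construction. Its variation defines the renormalization group \cite{HW3}.

\begin{theo}\label{theo:RG}
For all $\mu,\mu'>0$ there is a formal power series $Y$ of maps on local functionals, such that
\begin{equation}\label{eqn:RG}
S_{\mu'}=S_\mu\circ Y
\end{equation}
on every background. For every Lagrangian $L$,
\begin{equation}\label{eqn:nonren}
Y(L)=L+\int E\,\KK_{\mu,\mu'}~,
\end{equation}
where the last term is, at each order, a D-term whose density does not depend on the background. Hence the superpotential is invariant under the renormalization group.

Moreover, give $\Phi$ dimension $1$ and any R-charge. Assign dimensions and R-charges to the couplings so that $\WW$, $\widetilde\WW$ and $\KK$ have the dimensions $3,3,2$ and the R-charges $2,-2,0$. Then $\KK_{\mu,\mu'}$ can be chosen with dimension $2$ and R-charge $0$.
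\end{theo}
\begin{proof}
We first work on a small set. In this proof, primes refer to the scale $\mu'=e^t\mu$. We have $h'=e^{2ts}h$, and therefore
\[
H'=e^{2ts}H+v~,\qquad v(s):=e^{2ts}\pp h-\pp\big(e^{2ts}\pp h\big)~,\qquad w'=w-v(0)~.
\]
The kernel $v$ is smooth, mixed, universal and holomorphic at $0$. Let $\Theta F(\Phi,\bar\Phi):=F(e^{ts}\Phi,e^{ts}\bar\Phi)$. Each line joins one $\Phi$ to one $\bar\Phi$, so
\[
\cS_{H'}=e^{\sC_v}\circ\Theta^{-1}\circ\cS_H\circ\Theta\circ e^{-\sC_v}~.
\]
Define $Y^s:=Z^{-1}\circ\Theta\circ e^{-\sC_v}\circ Z'$, where $Z^{-1}$ is the compositional inverse. Then
\begin{equation}\label{eqn:Ys}
(\cS_H\circ Z)\circ Y^s=\Theta\circ e^{-\sC_v}\circ(\cS_{H'}\circ Z')~.
\end{equation}
On given arguments, each order of $Y^s$ is a finite sum of local functionals with meromorphic scalar coefficients. The right side of \eqref{eqn:Ys} is holomorphic at $0$, and so is $(\cS_H\circ Z)(F)=1+iF+\cdots$. By induction on the order, $Y^s$ is holomorphic at $0$. Put $Y:=Y^0$. Applying $e^{\sC_w}$ to \eqref{eqn:Ys} at $s=0$ gives \eqref{eqn:RG}.

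We now follow a Lagrangian through the four factors of $Y^s$.
\begin{itemize}
\item The maps $Z'$ and $Z$ add D-terms, by Theorem \ref{theo:counter}. So does $Z^{-1}$, as one sees by iterating $Z^{-1}=\id-(Z-\id)\circ Z^{-1}$.
\item The operator $\sC_v$ annihilates $\int\EE\,\WW$ and $\int\bar\EE\,\widetilde\WW$, since neither contains both $\Phi$ and $\bar\Phi$. It maps D-terms to D-terms, since $v$ is universal.
\item The map $\Theta$ rescales the fields.
\end{itemize}
Hence $Y^s(L)$ is a Lagrangian with the superpotentials $\WW(e^{ts}\Phi)$ and $\widetilde\WW(e^{ts}\bar\Phi)$. The constant term of its Laurent series at $s=0$ is \eqref{eqn:nonren}.

The multilinear parts of $Y$ have the support property of Theorem \ref{theo:counter}, and they are uniquely determined by \eqref{eqn:RG}. So they extend to $M$ by \eqref{eqn:split}. Formula \eqref{eqn:nonren} extends as well, because couplings can be split into pieces with small supports; for chiral couplings we split the components. Both sides of \eqref{eqn:RG} satisfy (T1), so they agree on $M$ by Lemma \ref{lem:glue} (i).

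Finally, for $\kappa\in\bbC\setminus0$ the substitution $\DD_\alpha\mapsto\kappa\DD_\alpha$ maps backgrounds to backgrounds. Let it act on the fields and couplings according to their dimensions and R-charges, and multiply $\mu$ and $\mu'$ by $|\kappa|^2$. This preserves $L$ and maps our construction to itself. The coefficients of $\KK_{\mu,\mu'}$ are polynomials in $\log\mu$ and $\log\mu'$. A homogeneous part with a different dimension or R-charge acquires a non-trivial power of $|\kappa|$ or of its phase, which no such polynomial can compensate. These parts therefore integrate to zero and may be omitted.
\end{proof}

\section{\label{sec:functor}The enriched interacting theory}
Fix $\mu$, a polynomial $\WW(\Phi)$ and a real density $\KK$ as in Definition \ref{defi:lagr}, but with constant coefficients. We remove the spacetime cutoff by the algebraic adiabatic limit of \cite{BF,HW3}.

Let $C\subseteq\tM$ be compact and causally convex. A \emph{cutoff for $C$} is a functional
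\[
V=\int\EE\,\lambda\WW+\int\bar\EE\,\bar\lambda\overline\WW+\int E\,f\KK~,
\]
where $\lambda$ is chiral, $f$ is real, and both are compactly supported and equal to $1$ near $C$. Cutoffs exist by (G2). For local $F$ supported in $C$ put $S_V(F):=S(gV)^{-1}\star S(gV+F)$, with a formal parameter $g$. The multilinear parts of $S_V$ are the interacting time-ordered products, and they lie in $\FF(M)[[g]]$. We write $iF_V$ for the linear part.

As in \cite{BF}, property (T1) implies Bogoliubov's relation
\begin{equation}\label{eqn:bog}
S(F+F'+F'')=S(F+F')\star S(F')^{-1}\star S(F'+F'')\quad\text{if }\supp F\cap J^-(\supp F'')=\emptyset~.
\end{equation}
Let $V'$ be a second cutoff for $C$. Since $J^+(C)\cap J^-(C)=C$, we can write $V'-V=V_++V_-$ with real $V_\pm$ supported outside $J^\mp(C)$. Two applications of \eqref{eqn:bog} give
\begin{equation}\label{eqn:conj}
S_{V'}(F)=X^{-1}\star S_V(F)\star X~,\qquad X:=S(gV)^{-1}\star S(gV+gV_-)~.
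\end{equation}
The element $X$ is unitary and does not depend on $F$. Hence a relation among finitely many interacting time-ordered products holds for one cutoff if and only if it holds for all.

We define $\fA(M)$ as the super-$\ast$-algebra over $\Lambda\otimes\bbC[[g]]$ with one generator for each interacting time-ordered product, subject to exactly these relations.

\begin{theo}\label{theo:functor}
The assignment $M\mapsto\fA(M)$ is a functor on backgrounds with the following properties:
\begin{itemize}
\item Locality: $\fA(\chi)$ is injective for every morphism $\chi$.
\item Super-causality: If $\chi_1$ and $\chi_2$ have causally disjoint images, then the images of $\fA(\chi_1)$ and $\fA(\chi_2)$ supercommute.
\item Field equation: Let $\partial_{\bar X}$ be the derivative with respect to $\bar\Phi$ in an antichiral direction $\bar X$ supported in $C$. Then $(\partial_{\bar X}(S_0+gV))_V=\partial_{\bar X}S_0$, which vanishes on the solutions of the free field equation.
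\item Enrichment: On backgrounds which do not depend on $\Lambda$, the functor defines an enriched functor $\mathsf{eSLoc}\to\mathsf{eS}^\ast\mathsf{Alg}$ in the sense of \cite{HHS}.
\end{itemize}
\end{theo}
\begin{proof}
A morphism $\chi$ maps $C$ to a compact causally convex set and a cutoff for $C$ to a cutoff for its image. By (T5), the injective homomorphism $\FF(\chi)$ intertwines the corresponding maps $S_V$. So a relation holds in $\fA(M)$ if and only if its image holds in $\fA(M')$. This gives functoriality and locality.

For spacelike separated $F$ and $F'$, relation \eqref{eqn:bog} gives $S_V(F)\star S_V(F')=S_V(F+F')=S_V(F')\star S_V(F)$. This proves super-causality.

Put $\ell:=\partial_{\bar X}S_0=\int E\,\bar X\Phi$. By \eqref{eqn:KF}, smearing $K_F$ with $\bar X$ in its first variable gives $i\bar X$. So (T3) and (T4) imply $T(e^{igV},\ell+g\,\partial_{\bar X}V)=\ell\cdot S(gV)$. Since $\Delta\omega^\pm=0$, the right side equals $S(gV)\star\ell$. This is the field equation.

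If $M$ does not depend on $\Lambda$, we can choose the Hadamard pair and the cutoffs independent of $\Lambda$. Then $\fA(M/\pt_n)=\Lambda_n\otimes\fA(M)$. The $\pt_n$-points of the morphism supersets of \cite{HHS} are morphisms in our sense, so they act by $\Lambda_n$-linear homomorphisms. By (T5) this action is natural in $\pt_n$. These are the data and axioms of an enriched functor.
\end{proof}

\section{\label{sec:examples}Examples}

\paragraph{The cubic model:}
Let $\WW=\frac16y_{ijk}\Phi^i\Phi^j\Phi^k+\frac12m_{ij}\Phi^i\Phi^j+e_i\Phi^i$ with chiral couplings, and let $\widetilde\WW=\overline\WW$ and $\KK=0$.

\begin{cor}
On any background, and in any region where the couplings are constant, the field dependent part of the density in \eqref{eqn:nonren} is
\begin{equation}\label{eqn:cubic}
\sum_{i,j}\mathcal Z_{ij}\,\Phi^i\bar\Phi^j+\sum_i\big(c_i\Phi^i+\bar c_i\bar\Phi^i\big)~.
\end{equation}
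Here $\mathcal Z_{ij}$ is a power series in $y$ and $\bar y$, and $c_i$ is a power series in $y$ and $\bar y$ which is linear in $\bar m$. Neither depends on the background.
\end{cor}
\begin{proof}
Give $\Phi$ the R-charge $\frac23$. Then $y,m,e$ have the dimensions $0,1,2$ and the R-charges $0,\frac23,\frac43$. Up to conjugation and factors of $y$ and $\bar y$, the field dependent scalars of dimension $2$ are
\[
\Phi\bar\Phi~,\quad\bar m\Phi~,\quad\Phi\Phi~,\quad m\Phi~,\quad R\Phi~,\quad\bar R\Phi~,\quad\DD^2\Phi~.
\]
Only the first two have R-charge zero. The density can be taken real, because \eqref{eqn:RG} and (T2) imply that $Y$ preserves real functionals.
\end{proof}

The linear term in \eqref{eqn:cubic} is the curvature coupling $\int\EE\,R\,c_i\Phi^i$, which vanishes in flat superspace. When the action is rewritten in terms of canonically normalized fields, $y$, $m$ and $e$ therefore change only through one factor $(1+\mathcal Z)^{-1/2}$ for each index. This is the familiar relation between beta functions and anomalous dimensions, now valid to all orders and on all backgrounds.

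We can compute the lowest order in flat superspace. There $B=\mu^{2s}\,\vartheta\,(\sigma+i0)^{s-1}/(4\pi^2(1-s))$ and $\vartheta H=B$. The graph with two lines contributes
\[
-\tfrac12\sum_{i,j,k,l}y_{ikl}\bar y_{jkl}\iint E\,E'\,\Phi^i(z)\,\bar\Phi^j(z')\,HB~,
\]
and the product $HB$ equals $\mu^{4s}$ times a family with principal part $-i\delta/(32\pi^2s)$. Hence
\begin{equation}
\mathcal Z_{ij}=\frac{\log(\mu'/\mu)}{16\pi^2}\sum_{k,l}y_{ikl}\,\bar y_{jkl}+O(|y|^4)~,
\end{equation}
which is the known one-loop value. In particular, the renormalization group is not trivial.

\paragraph{Chiral operators:}
Add a term $J\,O(\Phi)$ to an arbitrary superpotential, where $J$ is a chiral coupling and $O$ is a polynomial. By Theorem \ref{theo:RG} and integration by parts, the part of $Y(L)$ which is linear in $J$ is
\[
\int\EE\,J\,O+\int E\,J\,O'=\int\EE\,J\,\big(O+\bar\Delta O'\big)~,
\]
where $O'$ is at each order a covariant polynomial. Thus, on every background, the class of a chiral operator modulo the image of $\bar\Delta$ is invariant under the renormalization group.

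\paragraph{Rigid supersymmetry:}
Let $M$ be independent of $\Lambda$, and let $Q$ be a Killing supervector field \cite{Kuz}. If $\varepsilon\in\Lambda^+$ has the same parity as $Q$, then $\exp(\varepsilon Q)$ is an automorphism of $M/\pt_n$. Theorem \ref{theo:functor} turns it into an automorphism of $\Lambda\otimes\fA(M)$, naturally in $\Lambda$. Taking the coefficient of $\varepsilon$, and using functoriality for the group commutator, we obtain an action of the Killing superalgebra on $\fA(M)$ by superderivations.

This holds for every superpotential and to all orders. It applies to the super-Poincar\'e algebra on Minkowski superspace, to the four supercharges on $\bbR\times S^3$ \cite{FS,Kuz}, and to every other globally hyperbolic supersymmetric background of old minimal supergravity.

\appendix
\section{\label{app:mero}Meromorphic continuation of Feynman amplitudes}
Let $\mathbb B\subset\bbR^4$ be the open unit ball. Let $q_{\mu\nu}(x,x')$ be real and smooth on $\mathbb B\times\mathbb B$, possibly with smooth dependence on further parameters. Put $q(x,x'):=q_{\mu\nu}(x,x')(x-x')^\mu(x-x')^\nu$. For pairs $e=\{i,j\}\subseteq\{1,\dots,n\}$ with $i<j$, write $q_e:=q(x_i,x_j)$. Given a set $\mathsf E$ of pairs and integers $k_e>0$ and $m_e$, define for large $\Re s$
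\begin{equation}
t(s):=\prod_{e\in\mathsf E}(q_e+i0)^{a_e}~,\qquad a_e:=k_es-m_e~.
\end{equation}

\begin{lem}\label{lem:mero}
There is an $\varepsilon>0$, independent of $n$, with the following property. Assume that $q_{\mu\nu}-\eta_{\mu\nu}$ and its first derivatives in $x,x'$ are bounded by $\varepsilon$. Then for every $f\in C_c^\infty(\mathbb B^n)$:
\begin{itemize}
\item[(i)] $\int t(s)f\,\dd x_2\cdots\dd x_n$ extends meromorphically to $\bbC$, with values in the smooth functions of $x_1$ and the parameters. The extension is continuous in $f$, and its poles and their maximal orders do not depend on $f$.
\item[(ii)] After the poles are cleared, the Fourier transform of $f\,t(s)$ decays rapidly, locally uniformly in $s$, in the cone $|\sum_jp_{j,0}|\geq\frac12\sum_j|p_j|$. This cone is a conic neighborhood of $(\bar V_+^n\cup\bar V_-^n)\setminus0$.
\end{itemize}
\end{lem}
\begin{proof}
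For real $q$ and $\Re a>0$ we have
\[
(q+i0)^a=\frac{e^{i\pi a/2}}{\Gamma(-a)}\bigg(\int_1^\infty\alpha^{-a-1}e^{i\alpha q}\,\dd\alpha+\sum_{j\geq0}\frac{(iq)^j}{j!\,(j-a)}\bigg)~.
\]
The second term, including the prefactor, is entire in $a$ and $q$, and we absorb it into $f$. After shrinking $\mathsf E$, it remains to study integrals over $\alpha_e\geq1$, $e\in\mathsf E$, of $\prod_e\alpha_e^{-a_e-1}$ times an oscillatory integral. For pairs $e\notin\mathsf E$ we set $\alpha_e:=1$ and absorb $e^{-iq_e}$ into $f$. The phase is then $Q=\sum_e\alpha_eq_e$, with the sum over all pairs.
\sk

\emph{Sectors.} It suffices to treat a sector $\alpha_{e_1}\geq\dots\geq\alpha_{e_L}\geq1$, where $\mathsf E=\{e_1,\dots,e_L\}$. Write $\alpha_{e_l}=(t_l\cdots t_L)^{-2}$ with $t_l\in(0,1]$. Go through all pairs in order of decreasing $\alpha_e$ and keep those which do not close a cycle. This gives a spanning tree.

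For every pair put $y_e:=\alpha_e^{1/2}(x_i-x_j)$. We use the $y_e$ of the tree pairs as integration variables $y$. The endpoints of any pair $e$ are joined in the tree by pairs $e'$ with $\alpha_{e'}\geq\alpha_e$. So all $y_e$ and all $\xi_j:=x_j-x_1$ are linear in $y$, with coefficients polynomial in $t$. Up to a constant, the sector integral becomes
\begin{equation}\label{eqn:sector}
\int_{(0,1]^L}\prod_lt_l^{2(a_{e_1}+\dots+a_{e_l})+n_l}\,I(t)\,\dd t~,\qquad I(t):=\int e^{iQ}f\,\dd y~,
\end{equation}
with integers $n_l$ and with $Q=\sum_eq_{\mu\nu}(x_i,x_j)\,y_e^\mu y_e^\nu$.

We shall show that all derivatives of $I$ in $t$, $x_1$ and the parameters are bounded. Then $I$ is smooth on $[0,1]^L$. Each exponent in \eqref{eqn:sector} is a non-constant affine function of $s$, so integration by parts in $t$ proves (i). For (ii) we also integrate over $x_1$ and replace $Q$ by $Q-\sum_jp_j\cdot x_j$. We must then show that these bounds decay rapidly in $p$.
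\sk

\emph{A vector field which increases the phase.} Write $\check\xi:=(-\xi^0,\xi^1,\xi^2,\xi^3)$, so that $\eta(\check\xi,\xi)=|\xi|^2$. In the coordinates $(x_1,\xi_2,\dots,\xi_n)$ let
\[
\mathsf V:=\sum_{j\ge2}\check\xi_j\cdot\partial_{\xi_j}+\gamma\,\partial_{x_1^0}~.
\]
For (i) we take $\gamma=0$ and $p=0$. For (ii) we take $\gamma=\pm6$, with the sign opposite to that of $\sum_jp_{j,0}$.

The field $\mathsf V$ does not depend on $t$. It has constant divergence and bounded coefficients on $\mathbb B^n$, and it satisfies $\mathsf Vy_e=\check y_e$ for every pair. Hence, for small $\varepsilon$,
\[
\mathsf V\big(q_{\mu\nu}y_e^\mu y_e^\nu\big)=(2+O(\varepsilon))\,|y_e|^2\geq|y_e|^2~.
\]
Since $|\xi_j|\le2$, we also have $-\mathsf V\sum_jp_j\cdot x_j\geq3\sum_j|p_j|-2\sum_j|p_j|$ in the cone of (ii). Put $|p|:=\sum_j|p_j|$. On the support of $f$, the function $\phi:=\mathsf VQ$ therefore satisfies
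\begin{equation}\label{eqn:phase}
\phi\geq|y|^2+|p|~,\qquad|\mathsf V^j\phi|\leq C_j\,(|y|^2+|p|)~,
\end{equation}
uniformly in $t$.

Any derivative of $I$ has the form $\int e^{iQ}A\,\dd y$. Here $A$ is a finite sum of polynomials in $(t,y,p)$ times smooth compactly supported functions of $(x_1,\xi)$. The field $\mathsf V$ preserves this class and does not raise the degree in $(y,p)$. For $t_l>0$ the integrand has compact support, and $(1+\mathsf V)e^{iQ}=(1+i\phi)e^{iQ}$. We may therefore replace $A$ by
\[
(1-\mathsf V-\operatorname{div}\mathsf V)\,\frac{A}{1+i\phi}
\]
as often as we like. By \eqref{eqn:phase}, each step gains a factor $(1+|y|^2+|p|)^{-1}$, uniformly in $t$. The resulting bounds involve only finitely many derivatives of $f$. This proves both claims.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave equations on Lorentzian manifolds and quantization}, EMS (2007), arXiv:0806.1036.
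\bibitem{Borcherds} R.~Borcherds, Renormalization and quantum field theory, Algebra Number Theory 5 (2011) 627.
\bibitem{BDH} C.~Brouder, N.~V.~Dang and F.~H\'elein, Continuity of the fundamental operations on distributions having a specified wave front set, Studia Math.\ 232 (2016) 201.
\bibitem{BF} R.~Brunetti and K.~Fredenhagen, Microlocal analysis and interacting quantum field theories: Renormalization on physical backgrounds, Commun.\ Math.\ Phys.\ 208 (2000) 623.
\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, The generally covariant locality principle, Commun.\ Math.\ Phys.\ 237 (2003) 31.
\bibitem{BK} I.~L.~Buchbinder and S.~M.~Kuzenko, \emph{Ideas and methods of supersymmetry and supergravity}, IOP (1998).
\bibitem{Con} F.~Constantinescu, Causal perturbation theory for the supersymmetric Wess-Zumino model, arXiv:hep-th/0405184.
\bibitem{CGS} F.~Constantinescu, M.~Gut and G.~Scharf, Causal approach to supersymmetry: Chiral superfields, arXiv:hep-th/0106090.
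\bibitem{Dang} N.~V.~Dang, Complex powers of analytic functions and meromorphic renormalization in QFT, arXiv:1503.00995.
\bibitem{DZ} N.~V.~Dang and B.~Zhang, Renormalization of Feynman amplitudes on manifolds by spectral zeta regularization and blow-ups, J.\ Eur.\ Math.\ Soc.\ 23 (2021) 503.
\bibitem{DM} P.~Deligne and J.~W.~Morgan, Notes on supersymmetry, in \emph{Quantum fields and strings}, Vol.~1, AMS (1999).
\bibitem{dMH} P.~de Medeiros and S.~Hollands, Superconformal quantum field theory in curved spacetime, arXiv:1305.0499.
\bibitem{Dencker} N.~Dencker, On the propagation of polarization sets for systems of real principal type, J.\ Funct.\ Anal.\ 46 (1982) 351.
\bibitem{DFKR} M.~D\"utsch, K.~Fredenhagen, K.~J.~Keller and K.~Rejzner, Dimensional regularization in position space, and a forest formula for Epstein-Glaser renormalization, arXiv:1311.5424.
\bibitem{FS} G.~Festuccia and N.~Seiberg, Rigid supersymmetric theories in curved superspace, JHEP 06 (2011) 114.
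\bibitem{FK} R.~Flume and E.~Kraus, Non-renormalization theorems without supergraphs: The Wess-Zumino model, arXiv:hep-th/9907120.
\bibitem{FP} D.~H.~T.~Franco and C.~M.~M.~Polito, Supersymmetric field-theoretic models on a supermanifold, arXiv:hep-th/0212038.
\bibitem{GGKS} S.~J.~Gates, M.~T.~Grisaru, M.~E.~Knutt-Wehlau and W.~Siegel, Component actions from curved superspace: Normal coordinates and ectoplasm, arXiv:hep-th/9711151.
\bibitem{GS} I.~M.~Gel'fand and G.~E.~Shilov, \emph{Generalized functions}, Vol.~1, Academic Press (1964).
\bibitem{GHP} A.~G\'er\'e, T.-P.~Hack and N.~Pinamonti, An analytic regularisation scheme on curved spacetimes with applications to cosmological spacetimes, arXiv:1505.00286.
\bibitem{Grigore} D.~R.~Grigore, Wess-Zumino model in the causal approach, arXiv:hep-th/0011174.
\bibitem{GRS} M.~T.~Grisaru, W.~Siegel and M.~Ro\v{c}ek, Improved methods for supergraphs, Nucl.\ Phys.\ B 159 (1979) 429.
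\bibitem{HHS} T.-P.~Hack, F.~Hanisch and A.~Schenkel, Supergeometry in locally covariant quantum field theory, Commun.\ Math.\ Phys.\ 342 (2016) 615.
\bibitem{HW1} S.~Hollands and R.~M.~Wald, Local Wick polynomials and time ordered products of quantum fields in curved spacetime, Commun.\ Math.\ Phys.\ 223 (2001) 289.
\bibitem{HW2} S.~Hollands and R.~M.~Wald, Existence of local covariant time ordered products of quantum fields in curved spacetime, Commun.\ Math.\ Phys.\ 231 (2002) 309.
\bibitem{HW3} S.~Hollands and R.~M.~Wald, On the renormalization group in curved spacetime, Commun.\ Math.\ Phys.\ 237 (2003) 123.
\bibitem{tH} G.~'t~Hooft, Dimensional regularization and the renormalization group, Nucl.\ Phys.\ B 61 (1973) 455.
\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer (1990).
\bibitem{IS} O.~Islam and A.~Strohmaier, On microlocalisation and the construction of Feynman propagators for normally hyperbolic operators, arXiv:2012.09767.
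\bibitem{JJW} I.~Jack, D.~R.~T.~Jones and P.~West, Not the no-renormalization theorem?, Phys.\ Lett.\ B 258 (1991) 382.
\bibitem{Kuz} S.~M.~Kuzenko, Symmetries of curved superspace, arXiv:1212.6179.
\bibitem{McA} I.~N.~McArthur, Superspace normal coordinates, Class.\ Quantum Grav.\ 1 (1984) 233.
\bibitem{Pap} I.~Papadimitriou, Supersymmetry anomalies in $\mathcal N=1$ conformal supergravity, arXiv:1902.06717.
\bibitem{Seiberg} N.~Seiberg, Naturalness versus supersymmetric non-renormalization theorems, Phys.\ Lett.\ B 318 (1993) 469.
\bibitem{Speer} E.~R.~Speer, Analytic renormalization, J.\ Math.\ Phys.\ 9 (1968) 1404.
\end{thebibliography}

\end{document}
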